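\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmn}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\GH}{\mathrm{GH}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}
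\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\qlog}{qlog}

\title{Scholze's functor on principal series via a punctured disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ludwig's theorem that Scholze's functor vanishes in degree two on the mod $p$ principal series of $\GL_2(\Q_p)$. It is a computation with power series on a punctured disc, and it uses neither the perfectoidness of the quotient $\cM_\infty/B(\Q_p)$ of the Lubin--Tate tower nor a primitive comparison theorem. We also recover the perfectoidness of this quotient from the same disc.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an admissible smooth representation of $G=\GL_2(\Q_p)$ over $\F_p$. Scholze \cite{SLT} descends $\pi$ from the infinite-level Lubin--Tate space $\cM_\infty$ to an \'etale sheaf $\cF_\pi$ on the projective line, and proposes the groups
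\[
\cS^i(\pi):=H^i_\et(\PP_{\mathbb{C}_p},\cF_\pi)
\]
as a realization of the mod $p$ Langlands and Jacquet--Langlands correspondences. Write $B(\Q_p)\subset G$ for the upper triangular subgroup, and let $q$ be a power of $p$. Our aim is a simple proof of the following result of Ludwig \cite[Theorem 4.6]{Lud}.

\begin{thmn}[\ref{main}]
For every prime $p$ and all smooth characters $\chi_1,\chi_2:\Q_p^*\to\F_q^*$ one has $\cS^2\bigl(\Ind_{B(\Q_p)}^G(\chi_1,\chi_2)\bigr)=0$.
\end{thmn}

The earlier proofs known to us all begin by showing that $\cM_\infty/B(\Q_p)$ is perfectoid. Ludwig does this with modular curves, and Johansson--Ludwig \cite{JL} with Harris--Taylor Shimura varieties. Hansen \cite[Appendix A]{JL} gave a local proof, based on vector bundles on the Fargues--Fontaine curve, Lubin--Tate theory and deeply ramified fields. Yi \cite{Yi} has recently given a local proof of a much more general perfectoidness result. In \cite{Lud} and \cite{JL} the vanishing is then deduced by passing to $\cO^+/p$-coefficients. This needs a second substantial ingredient, the primitive comparison theorem for admissible representations \cite[Theorem 3.2]{SLT}.

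Our proof dispenses with both ingredients. It has three steps.
\begin{enumerate}
\item Let $I$ be the space of locally constant $\F_p$-valued functions on $(\Q_p^2\setminus\{0\})/p^{m\Z}$. Then $\cS^i(I)$ is the $\F_p$-cohomology of a perfectoid punctured open disc modulo $T\mapsto T^r$, where $r=p^{2m}$.
\item The Artin--Schreier sequence gives $\cS^2(I)=0$, and identifies $\cS^1(I)$ with the cokernel of $f\mapsto f^p-f$ on $\F_r(\!(T^{1/p^\infty})\!)$.
\item Let $\gamma$ be a topological generator of $1+2p\Z_p$. A long exact sequence reduces the theorem to the surjectivity of $\gamma-1$ on $\cS^1(I)$. We write down a preimage of each monomial.
\end{enumerate}

Although we do not need it for the vanishing, we also prove the other main result of \cite{Lud}.

\begin{thmn}[\ref{quotient}]
The quotient $\cM_\infty/B(\Q_p)$, formed in Huber's category $\mathcal{V}$, is a perfectoid space.
\end{thmn}

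Several ideas below are borrowed. The description of $\cM_\infty/B(\Q_p)$ as a quotient of a punctured disc is Hansen's; we obtain it from a dimension count for the quasi-logarithm, without vector bundles. The realization of induction as a direct image with profinite fibres is Ludwig's. Step (2) is a cohomological instance of Drinfeld's lemma. It amounts to computing the cohomology of the structure sheaf of a Fargues--Fontaine curve in equal characteristic, as in Hartl--Pink \cite{HP}; compare also \cite{Far}. Frobenius and $\gamma$ are combined as in Herr's complex \cite{Herr}. Finally, the proof of Theorem \ref{quotient} follows Hansen's outline, with Lubin--Tate theory and ramification theory replaced by the one-variable case of Yi's orbit norms \cite[\S2]{Yi}.

Section 2 collects the standard facts that we quote. Section 3 treats the quotients of $\cM_\infty$, and Section 4 contains the proof of the vanishing theorem. A reader who wants only that theorem can skip Section \ref{sec:borel}.

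\subsection{Notation}
We put $C=\mathbb{C}_p$ and $\PP=\PP_C$, and fix a pseudo-uniformizer $\varpi$ of the tilt $C^\flat$. An adic space over $C$ is identified with the v-sheaf that it defines on perfectoid spaces over $C$, and torsors are taken in the v-topology \cite[Lecture 17]{Berk}. For a topological space $W$, the sheaf $\underline{W}$ sends $S$ to the set of continuous maps $|S|\to W$. We let $e_1$ be the first basis vector of $\Q_p^2$ and $P\subset G$ its stabilizer, so that $B(\Q_p)=\Q_p^*\times P$ with $\Q_p^*$ the centre of $G$. For a power $r$ of $p$, we write $E_r=\F_r(\!(T^{1/p^\infty})\!)$ for the completed perfection of $\F_r(\!(T)\!)$. The $p$-th power map of a ring of characteristic $p$ is denoted by $\varphi$.

\section{Background on perfectoid spaces and the Lubin--Tate tower}

\subsection{\'Etale cohomology}
We use three general facts.
\begin{itemize}
\item[(E1)] Tilting preserves the \'etale site of a perfectoid space. If $S$ is affinoid perfectoid, then $H^i_\et(S,\cO)=0$ for $i>0$ \cite[Theorem 7.12, Proposition 7.13]{SPerf}.
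\item[(E2)] Let $f:X\to\PP$ be a quasi-compact and quasi-separated map from a perfectoid space. The stalk of $R^if_*\F_p$ at a geometric point $\overline{x}$ is $H^i_\et(X_{\overline{x}},\F_p)$, where $X_{\overline{x}}$ is the perfectoid fibre \cite[Lemma 4.4.1]{CS}.
\item[(E3)] Torsion sheaves on $\PP_\et$ have no cohomology in degrees greater than two \cite[Corollary 2.8.3]{Hub}. (For the sheaves $\cF_\pi$ this is also stated in \cite[Theorem 1.1]{SLT}.)
\end{itemize}

\subsection{Torsors and quotients}
An object of $\mathcal{V}$ is a topological space with a sheaf of complete topological rings and a valuation on each stalk. The quotient of an object $M$ by a group $J$ is $|M|/J$, with the sheaf of $J$-invariant functions and the restricted valuations.

\begin{lem}\label{torsor}
Let $J$ be a locally profinite group, and let $f:M\to X$ be a $\underline{J}$-torsor with $M$ and $X$ perfectoid spaces over $C$. Then $X=M/J$ in $\mathcal{V}$.
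\end{lem}

\begin{proof}
The map $f$ is open and is a v-cover \cite[Lemma 10.13]{SDia}. Since $M\times_XM=M\times\underline{J}$, the fibres of $|f|$ are the $J$-orbits. Hence $|X|=|M|/J$.

Let $U\subset X$ be open and $V=f^{-1}(U)$. As $\cO$ is a v-sheaf \cite[Theorem 17.1.3]{Berk}, the ring $\cO(U)$ is the equalizer of $\cO(V)\rightrightarrows\cO(V\times\underline{J})$, which is $\cO(V)^J$. Both rings carry the topology of uniform convergence on quasi-compact opens. These topologies agree, because the quasi-compact opens of $V$ map onto quasi-compact opens which cover $U$. The valuations agree because $f$ is a map of adic spaces.
\end{proof}

\subsection{The universal cover}\label{sec:cover}
All one-dimensional formal groups of height two over $\overline{\F}_p$ are isomorphic, so we are free to choose the one that defines the Lubin--Tate tower. We take the Honda group $H$ \cite{Hon}. It is the reduction modulo $p$ of the formal group law over $\Z_p$ with logarithm $\ell(T)=\sum_{n\ge0}p^{-n}T^{p^{2n}}$, and it satisfies
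\[
[p](T)=T^{p^2},\qquad T_1+_HT_2\equiv T_1+T_2\pmod{T_2^2}.
\]
The second formula holds because the coefficient of $T_2$ in the group law is $1/\ell'(T_1)$, and $\ell'\equiv1\pmod p$. For $n\ge1$ and $b\in\Z_p$ we deduce
\begin{equation}\label{eq:action}
[1+p^nb](T)=T+_H[b](T^{p^{2n}})\equiv T+bT^{p^{2n}}\pmod{T^{2p^{2n}}}.
\end{equation}

The universal cover $\tH$ of \cite[\S3.1]{SW} is the sheaf of $\Q_p$-vector spaces given on affinoid perfectoid $C$-algebras by
\[
\tH(A,A^+)=\varprojlim_{[p]}H(A^+/p)=\varprojlim_{x\mapsto x^{p^2}}A^{\circ\circ}/p=A^{\flat\circ\circ}.
\]
Thus $\tH$ is a perfectoid space whose tilt is the perfectoid open unit disc over $C^\flat$. A scalar $a\in\Z_p$ acts on the coordinate of this disc by $T\mapsto[a](T)\in\F_p[\![T]\!]$. The same substitutions define an $\F_r$-linear action of $\Q_p^*$ on each $E_r$.

We put $Z=\tH\setminus\{0\}$, so that $Z^\flat=\{0<|T|<1\}$.

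\subsection{The Lubin--Tate tower}
Let $\cM_\infty$ be the infinite-level Lubin--Tate space of $H$ over $C$, with quasi-isogenies of all heights allowed. It is perfectoid \cite[Theorem 6.3.4]{SW}, and $G$ acts on it from the right. The quasi-logarithm of \cite[\S3.2]{SW} is a $\Q_p$-linear map
\[
\qlog:\tH\longrightarrow M(H)\otimes\cO\cong\cO^2,
\]
where $M(H)$ is the Dieudonn\'e module. It is functorial in $H$, hence equivariant for the quaternion division algebra $D=\End(H_{\overline{\F}_p})\otimes\Q$. We view $\PP$ as the space of lines in $M(H)\otimes\cO$. We need the following properties of the Gross--Hopkins period map $\pi_\GH$.
\begin{itemize}
\item[(L1)] The period maps $\cM_K\to\PP$ at finite level are \'etale and surjective, and $\pi_\GH:\cM_\infty\to\PP$ is a $\underline{G}$-torsor. In particular, geometric points of $\PP$ lift to $\cM_\infty$. See \cite{GH} and \cite[Lectures 23--24]{Berk}.
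\item[(L2)] A point $x\in\cM_\infty(S)$ gives a $\Q_p$-linear injection $\alpha_x:\underline{\Q_p^2}\to\tH$ of sheaves over $S$, compatible with base change, such that $\alpha_{xg}=\alpha_x\circ g$. Its image is the preimage under $\qlog$ of the line $\pi_\GH(x)$. See \cite[\S\S3.2, 3.4 and 6.3]{SW}.
\end{itemize}
Let us recall where (L2) comes from. If $\cG$ is the deformation underlying $x$, then $\widetilde{\cG}=\tH$ by rigidity. The logarithm of $\cG$ is $\qlog$ followed by the projection $M(H)\otimes\cO\to\Lie\cG\otimes\cO$, whose kernel is by definition $\pi_\GH(x)$. The kernel of the logarithm on $\widetilde{\cG}$ is the rational Tate module of $\cG$, and $\alpha_x$ is the level structure.

For $U\to\PP$ \'etale, put $\cM_U=U\times_{\PP}\cM_\infty$. By definition, $\cF_\pi(U)$ consists of the locally constant maps $\Phi:|\cM_U|\to\pi$ with $\Phi(xg^{-1})=g\Phi(x)$ for all $g\in G$. The functor $\pi\mapsto\cF_\pi$ is exact \cite[Proposition 3.1]{SLT}. By (E3), the functor $\cS^2$ is therefore right exact.

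\section{The quotients $\cM_\infty/P$ and $\cM_\infty/B(\Q_p)$}

\subsection{The quotient $\cM_\infty/P$}
The point of the next proposition is that one nonzero vector of the Tate module already determines the period.

\begin{prop}\label{disc}
There is a $\Q_p^*$-invariant map $\rho:Z\to\PP$ such that
\[
\cM_\infty\times\underline{\Q_p^2\setminus\{0\}}\longrightarrow\cM_\infty\times_{\PP}Z,\qquad(x,v)\longmapsto(x,\alpha_x(v))
\]
is an isomorphism. The map $\cM_\infty\to Z$, $x\mapsto\alpha_x(e_1)$, is a $\underline{P}$-torsor.
\end{prop}

\begin{proof}
Let $C'$ be a complete algebraically closed extension of $C$, and choose any $x\in\cM_\infty(C')$. The kernel of $\qlog$ on $\tH(C')$ is a $D$-vector space. By (L2) it lies in the two-dimensional $\Q_p$-vector space $\alpha_x(\Q_p^2)$. Since $\dim_{\Q_p}D=4$, it is zero. So $\qlog$ vanishes nowhere on $Z$, and we can define $\rho(z)$ to be the line spanned by $\qlog(z)$.

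Let $x\in\cM_\infty(S)$ and $z\in Z(S)$. By (L2), we have $\rho(z)=\pi_\GH(x)$ if and only if $z=\alpha_x(v)$ for a continuous map $v:|S|\to\Q_p^2$, which is then unique. Moreover $\alpha_x(v)$ lies in $Z(S)$ if and only if $v$ is nowhere zero. This proves the first assertion.

The second can be checked after base change along the cover $\cM_\infty\to\PP$. There, by (L1) and the first assertion, the map becomes $\cM_\infty\times\underline{G}\to\cM_\infty\times\underline{\Q_p^2\setminus\{0\}}$, $(x,g)\mapsto(x,ge_1)$. This is a $\underline{P}$-torsor, as $g\mapsto ge_1$ has continuous local sections.
\end{proof}

\subsection{The quotient $\cM_\infty/B(\Q_p)$}\label{sec:borel}
Nothing in this subsection is used later. Put $E=E_p$ and $L=E^{\Z_p^*}$.

\begin{lem}\label{fixed}
The field $L$ is perfectoid, and $E$ is the completion of a Galois extension of $L$ with group $\Z_p^*$.
\end{lem}

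\begin{proof}
We use orbit norms, as in \cite[\S2]{Yi}. Put $U_n=1+p^n\Z_p$ and fix $k\ge1$. For $n\ge k$ and a set $\Sigma$ of representatives of $U_k/U_n$, let
\[
t_\Sigma=\prod_{a\in\Sigma}[a](T)^{1/p^{n-k}}\in E.
\]
Let $\Sigma'$ be any set of representatives of $U_k/U_{n+1}$. Then $(t_{\Sigma'}/t_\Sigma)^{p^{n+1-k}}$ is a product of ratios $[a'](T)/[a](T)$ with $a'/a\in U_n$. By \eqref{eq:action}, each of them is congruent to $1$ modulo $T^{p^{2n}-1}$. Hence
\[
v_T(t_{\Sigma'}/t_\Sigma-1)\ge(p^{2n}-1)/p^{n+1-k}\ge p^{n-1}.
\]
So the $t_\Sigma$ converge as $n\to\infty$, to a limit $t_k$ which does not depend on the representatives. Since $a(t_\Sigma)=t_{a\Sigma}$, the limit is fixed by $U_k$. Starting from $\Sigma=\{1\}$, the estimate also gives $v_T(t_k/T-1)\ge p^{k-1}$, so $t_k\to T$.

The closure of the perfect field $E'=\bigcup_kE^{U_k}$ therefore contains $T$, and so equals $E$. The compact group $\Z_p^*$ acts faithfully on $E$, hence on $E'$, where it has open stabilizers. By Artin's lemma, $E'/L$ is Galois with group $\Z_p^*$. The field $L$ is complete and perfect, and its valuation is nontrivial because that of its algebraic extension $E'$ is. Thus $L$ is perfectoid.
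\end{proof}

\begin{thm}\label{quotient}
The quotient $\cM_\infty/B(\Q_p)$, formed in $\mathcal{V}$, is a perfectoid space.
\end{thm}

\begin{proof}
The product of two perfectoid spaces of characteristic $p$ is again one (see \cite[\S8.3]{Berk} or \cite[Lemma 9.3]{Ked}), and $Z^\flat=\Spa E\times\Spa C^\flat$ by Section \ref{sec:cover}. Let $Y$ be the perfectoid space over $C$ with tilt $\Spa L\times\Spa C^\flat$. By Lemma \ref{fixed}, the map $Z\to Y$ is a $\underline{\Z_p^*}$-torsor.

The scalar $p$ acts on $Y$ through the automorphism $\varphi^2$ of $L$. Let $t$ be a pseudo-uniformizer of $L$, and consider the continuous function $\log|t|/\log|\varpi|:|Y|\to(0,\infty)$, evaluated on rank one generalizations. The scalar $p$ multiplies it by $p^2$. So $p^\Z$ acts freely and properly discontinuously, and $Y/p^\Z$ is a perfectoid space.

Now $Z\to Y/p^\Z$ is a $\underline{\Q_p^*}$-torsor, and $\cM_\infty\to Z$ is a $\Q_p^*$-equivariant $\underline{P}$-torsor by Proposition \ref{disc}. The composite is a torsor under $\Q_p^*\times P=B(\Q_p)$. Lemma \ref{torsor} gives $\cM_\infty/B(\Q_p)=Y/p^\Z$.
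\end{proof}

\section{Cohomological consequences}

Fix an integer $m\ge1$ and put
\[
r=p^{2m},\qquad X=Z/p^{m\Z},\qquad W=(\Q_p^2\setminus\{0\})/p^{m\Z}.
\]
The scalar $p^m$ acts on $Z^\flat$ by $T\mapsto T^r$. So $X$ is a quasi-compact and quasi-separated perfectoid space: its tilt is the annulus $|\varpi|^r\le|T|\le|\varpi|$ with the two boundary circles identified. The set $W$ is profinite. Let $I$ be the admissible representation of $G$ on the locally constant functions $f:W\to\F_p$, with $(gf)(v)=f(g^{-1}v)$. To a scalar $a\in\Q_p^*$ we attach the $G$-equivariant operator $f\mapsto f(a\,\cdot\,)$ on $I$; this is the action of $\Q_p^*$ meant below.

The first step is the direct image argument of \cite[\S4]{Lud}, applied to $X$.

\begin{prop}\label{shapiro}
There are $\Q_p^*$-equivariant isomorphisms $\cS^i(I)\cong H^i_\et(X,\F_p)$ for all $i\ge0$.
\end{prop}

\begin{proof}
Let $\overline{\rho}:X\to\PP$ be the map induced by $\rho$. A geometric point $\overline{x}$ of $\PP$ lifts to $\cM_\infty$, so Proposition \ref{disc} gives $X_{\overline{x}}\cong\overline{x}\times\underline{W}$. Every \'etale cover of this profinite set of geometric points splits. By (E2) we get $R^i\overline{\rho}_*\F_p=0$ for $i>0$.

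It remains to identify $\overline{\rho}_*\F_p$ with $\cF_I$. Put $P'=p^{m\Z}\times P$, so that $W=G/P'$. For $U\to\PP$ \'etale, $\cM_U\to U\times_{\PP}X$ is a $\underline{P'}$-torsor by Proposition \ref{disc}. By Lemma \ref{torsor}, a section of $\overline{\rho}_*\F_p$ over $U$ is thus a $P'$-invariant locally constant function $h:|\cM_U|\to\F_p$. The formula
\[
\Phi(x)(ge_1)=h(xg)
\]
defines a $G$-equivariant map $\Phi:|\cM_U|\to I$, which is locally constant because $W$ is compact. The inverse construction is $h(x)=\Phi(x)(e_1)$. Replacing $h$ by $x\mapsto h(xa)$ replaces $\Phi(x)$ by $v\mapsto\Phi(x)(av)$, which gives the equivariance.
\end{proof}

\begin{prop}\label{AS}
We have $H^2_\et(X,\F_p)=0$, and $H^1_\et(X,\F_p)$ is $\Q_p^*$-equivariantly isomorphic to $N:=E_r/(\varphi-1)E_r$.
\end{prop}

\begin{proof}
We may work with the tilts. The ring $R=\cO(Z^\flat)$ consists of the series $\sum_{j\in\Z[1/p]}c_jT^j$ over $C^\flat$ such that, for each $0<s<1$, the numbers $|c_j|s^j$ tend to zero outside finite sets of indices. The space $Z^\flat$ is an increasing union of a sequence of affinoid perfectoid annuli, and the finite sums are dense in the ring of functions of each. By (E1) and the topological Mittag-Leffler lemma, $H^i_\et(Z^\flat,\cO)=0$ for $i>0$.

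Let $u:Z^\flat\to X^\flat$ be the projection, and let $\sigma$ be pullback by the scalar $p^m$. Locally on $X^\flat$, the cover $u$ is a disjoint union of copies of the base indexed by $\Z$, and $\sigma$ is the shift. Hence $R^iu_*\cO=0$ for $i>0$, so that $u_*\cO$ is acyclic, and the first of the following sequences on $X^\flat_\et$ is exact:
\[
0\to\cO\to u_*\cO\xrightarrow{\sigma-1}u_*\cO\to0,\qquad 0\to\F_p\to\cO\xrightarrow{\varphi-1}\cO\to0.
\]
The second is the Artin--Schreier sequence. Together they show that the cohomology of $\F_p$ is computed by the Koszul complex of $\sigma-1$ and $\varphi-1$ on $R$. In other words
\[
H^i_\et(X,\F_p)=H^i(\Z^2,R),
\]
where $\Z^2$ acts through the commuting automorphisms $\sigma$ and $\varphi$.

Another basis of $\Z^2$ is formed by $\varphi$ and $\psi=\varphi^{2m}\sigma^{-1}$, and
\[
\psi\Bigl(\sum c_jT^j\Bigr)=\sum c_j^rT^j.
\]
The kernel of $\psi-1$ on $R$ is therefore $E_r$. For $c\in C^\flat$, the equation $b^r-b=c$ has a solution with $|b|\le|c|$: take $b=-(c+c^r+c^{r^2}+\cdots)$ if $|c|<1$, and any solution otherwise. Solving coefficient by coefficient, we see that $\psi-1$ is surjective on $R$. Thus $H^i(\Z^2,R)=H^i(\varphi^\Z,E_r)$, which is $N$ for $i=1$ and zero for $i=2$. Each identification commutes with pullback by the scalars in $\Q_p^*$.
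\end{proof}

Let $\Gamma=1+2p\Z_p\cong\Z_p$, with the topological generator $\gamma=1+p$ if $p$ is odd and $\gamma=5$ if $p=2$. The following lemma takes the place of the perfectoidness of $\cM_\infty/B(\Q_p)$.

\begin{lem}\label{key}
The operator $\gamma-1$ is surjective on $N$.
\end{lem}

\begin{proof}
An element $f\in E_r$ of positive valuation equals $(\varphi-1)(-f-f^p-\cdots)$, so it vanishes in $N$. Hence $N$ is spanned by the monomials $cT^{-j}$ with $c\in\F_r$ and $j\ge0$. Applying $\varphi$ does not change a class in $N$, so we may assume that $j$ is an integer divisible by $p$.

Choose $n\ge2$ such that $Q:=p^{2n}>j+1$, and a positive power $\delta$ of $\gamma$ with $\delta\equiv1+p^n\pmod{p^{n+1}}$. By \eqref{eq:action},
\[
[\delta](T)=T\bigl(1+T^{Q-1}+O(T^{2Q-1})\bigr).
\]
The integer $e=1-Q-j$ is congruent to $1$ modulo $p$, so the binomial expansion gives
\[
(\delta-1)(cT^e)=cT^e\bigl(T^{Q-1}+O(T^{2Q-2})\bigr)=cT^{-j}+O(T^{Q-1-j}).
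\]
The error term has positive valuation and vanishes in $N$. Since $\gamma-1$ divides $\delta-1$ in the group ring, the class of $cT^{-j}$ lies in $(\gamma-1)N$.
\end{proof}

\begin{thm}\label{main}
For every prime $p$ and all smooth characters $\chi_1,\chi_2:\Q_p^*\to\F_q^*$ one has
\[
\cS^2\bigl(\Ind_{B(\Q_p)}^G(\chi_1,\chi_2)\bigr)=0.
\]
\end{thm}

\begin{proof}
Put $\mu=\chi_1/\chi_2$ and $\eta=\chi_2\circ\det$, so that $\Ind(\chi_1,\chi_2)\cong\Ind(\mu,1)\otimes\eta$. The sheaf $\cF_\eta$ is an $\F_q$-local system of rank one, as it is constant on $\cM_K$ for $K\subset\ker\eta$. Finite \'etale covers of $\PP$ split, so $\cF_\eta$ has a nowhere vanishing global section. Multiplication by this section identifies $\cF_{\Ind(\mu,1)}$ with $\cF_{\Ind(\chi_1,\chi_2)}$. It is therefore enough to treat $\Ind(\mu,1)$. Via $g\mapsto g^{-1}e_1$, this is the space of locally constant functions $f:\Q_p^2\setminus\{0\}\to\F_q$ with $f(av)=\mu(a)^{-1}f(v)$ for all $a\in\Q_p^*$.

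Take $m=q-1$. Then $\mu$ is trivial on the subgroup $\Delta=\Gamma\times p^{m\Z}$, which has finite index in $\Q_p^*$. As a $\Q_p^*$-space, $\Q_p^2\setminus\{0\}$ is isomorphic to $\Q_p^*\times\PP(\Q_p)$. This has two consequences. First, the $G$-equivariant map
\begin{equation}\label{eq:surj}
I^\Gamma\otimes_{\F_p}\F_q\longrightarrow\Ind(\mu,1),\qquad f\longmapsto\sum_{a\in\Q_p^*/\Delta}\mu(a)f(a\,\cdot\,)
\end{equation}
is surjective. Secondly, the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow I^\Gamma\longrightarrow I\xrightarrow{\gamma-1}I\longrightarrow0
\end{equation}
is exact. Indeed, $W\cong\Z_p\times W/\Gamma$ with $\gamma$ acting as translation by $1$, and in characteristic $p$ the partial sums of a sequence of period $p^n$ have period $p^{n+1}$.

By Propositions \ref{shapiro} and \ref{AS}, the long exact sequence of \eqref{eq:ses} contains
\[
N\xrightarrow{\gamma-1}N\longrightarrow\cS^2(I^\Gamma)\longrightarrow0.
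\]
So $\cS^2(I^\Gamma)=0$ by Lemma \ref{key}. Since $\cS^2$ is right exact, the theorem follows from \eqref{eq:surj}.
\end{proof}

As in \cite{Lud}, one obtains concentration in a single degree.

\begin{cor}
If $\pi$ is an irreducible principal series representation or a twist of the Steinberg representation over $\F_q$, then $\cS^i(\pi)=0$ for $i\ne1$.
\end{cor}

\begin{proof}
In both cases $\pi$ is a quotient of a principal series, so Theorem \ref{main} and (E3) settle the degrees $i\ge2$. By \cite[Proposition 4.7]{SLT} we have $\cS^0(\pi)=\cS^0(\pi^{\SL_2(\Q_p)})$, and $\pi^{\SL_2(\Q_p)}=0$.
\end{proof}

\begin{rem}
For odd $p$ the same computation shows that $\cS^1(\Ind(\chi_1,\chi_2))$ is always infinite-dimensional. For generic characters this was predicted at the end of \cite{Lud}, and proved for $p>3$ by Hansen--Mann \cite{HM} using global results of Pa\v{s}k\={u}nas \cite{Pas}.

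Write $\Q_p^*/p^{m\Z}=\Gamma\times A$, where $A=\F_p^*\times p^\Z/p^{m\Z}$ has order prime to $p$. Then $\Ind(\mu,1)$ is an $A$-eigenspace of $I^\Gamma\otimes\F_q$. By \eqref{eq:ses}, the group $\cS^1(\Ind(\mu,1))$ surjects onto the kernel of $\gamma-1$ on the corresponding eigenspace $N'$ of $N\otimes\F_q$.

The direct sum of the spaces $\F_rT^{-j}$, over the integers $j>0$ prime to $p$, injects into $N$. On the $j$-th summand $\zeta\in\F_p^*$ acts by $\zeta^{-j}$, and $p$ acts by $cT^{-j}\mapsto c^{1/p^2}T^{-j}$, that is, through a generator of $\Gal(\F_r/\F_{p^2})$. By the normal basis theorem, every such $j$ in a certain class modulo $p-1$ contributes to $N'$. If $j<p^{2n}-1$, then \eqref{eq:action} shows that this contribution is killed by $\gamma^{p^{n-1}}-1=(\gamma-1)^{p^{n-1}}$. So $p^{n-1}\dim\ker(\gamma-1|N')$ grows at least like a positive multiple of $p^{2n}$, and the kernel must be infinite-dimensional.
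\end{rem}

\end{document}
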